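\documentclass[11pt, oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{question*}{Question}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{Circular orderability and cyclic branched coverings of genus one knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a genus one knot in $S^3$ that is two-bridge or is not algebraically slice. We prove that all but finitely many cyclic branched covers of $K$ have circularly orderable fundamental groups. This applies to infinitely many knots that have no cyclic branched cover with left-orderable group. The orderings come from $SL(2,\R)$ representations of the covers that are not required to extend to the knot group.
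\end{abstract}

\section{Introduction}

\subsection{Background and results}
A group is \emph{circularly orderable} if its elements can be arranged in a cyclic order that is preserved by left multiplication. For a countable group, this is equivalent to having a faithful orientation-preserving action on the circle. Every left-orderable group is circularly orderable.

Write $\Sigma_n(K)$ for the $n$-fold cyclic branched cover of $S^3$ along a knot $K$. Calegari and Dunfield \cite{cd} proved that the group of the Weeks manifold, which is $\Sigma_3(5_2)$, is not circularly orderable. Ba and Clay \cite{bc} began a systematic study of circular orderings of $3$-manifold groups, including those of cyclic branched covers. They showed that an infinite group of a closed orientable irreducible $3$-manifold is circularly orderable exactly when some finite cyclic cover has a left-orderable group, which leads to a circular version of the L-space conjecture. Their work raises the problem of whether the behaviour of the Weeks manifold can persist as $n$ grows.

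\begin{question*}
Let $K$ be a prime knot. Is $\pi_1(\Sigma_n(K))$ circularly orderable for all sufficiently large $n$?
\end{question*}

The following is known.
\begin{itemize}
\item The group is even left-orderable for large $n$ if $K$ is a $(p,q)$ two-bridge knot with $p\equiv 3 \bmod 4$ \cite{hu}, a two-bridge knot with nonzero signature \cite{gor}, or a small knot with nonconstant signature function \cite{dr}.
\item It is left-orderable for every $n\geq 2$ if $K$ is a prime satellite knot \cite{bgh}.
\item If $\pi_1(\Sigma_m(K))$ is infinite and circularly orderable, then so is $\pi_1(\Sigma_n(K))$ whenever $m$ divides $n$ \cite{bc}. For instance, this handles the covers of the figure-eight knot whose order is divisible by $3$.
\end{itemize}

These results leave open some of the simplest knots. If $K$ is a genus one two-bridge knot whose Alexander polynomial has real roots, then no $\Sigma_n(K)$ has a left-orderable group \cite{dpt}, and divisibility says nothing when $n$ is prime. To our knowledge, the Question had not been answered for this family.

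We answer it affirmatively for all genus one two-bridge knots, and for every genus one knot that is not algebraically slice. We do not settle it for all prime knots. In particular, knots of higher genus and knots with trivial Alexander polynomial are outside the scope of our argument.

The method grows out of Hu's \cite{hu}. She cuts $\Sigma_n(K)$ into $n$ copies of a Seifert surface complement, finds an elliptic $SL(2,\R)$ representation from a real root of a one-variable equation, and lifts it to $\widetilde{SL(2,\R)}$. Her representations come from the knot group, so they look the same on all $n$ pieces. We drop this symmetry. Our representations are close to trivial on most pieces, and on three well-separated stretches they are close to groups of rotations about three collinear points of the hyperbolic plane. The problem again reduces to one real equation, which we solve by a change of sign. The resulting representation lifts on a finite cyclic cover.

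Viewing representations of cyclic covers as orbits of a shift goes back to Silver and Williams \cite{sw}. The three stretches come from homoclinic points in the sense of \cite{ls}, and joining them is a version of the multi-pulse construction familiar from dynamical systems. For fibered $K$, the dynamics involved is that of a mapping class on the Markov cubic surfaces, studied by Cantat \cite{can}. We use no results from these three papers.

\subsection{Plan of the paper}
In {\bf Section 2} we describe representations of $\pi_1(\Sigma_n(K))$ as periodic orbits of locally defined maps of $SL(2,\R)^2$.

In {\bf Section 3} we define regular vectors, which are integer vectors satisfying a non-vanishing condition, and prove the following criterion.

\begin{theorem*}[Theorem \ref{thm:cri}]
Let $K$ be a genus one knot whose Alexander polynomial has two real roots. If $K$ has a regular vector, then for all sufficiently large $n$ the group $\pi_1(\Sigma_n(K))$ has an $SL(2,\R)$ representation with infinite image, and is circularly orderable.
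\end{theorem*}

In {\bf Section 4} we find regular vectors and deduce the main result.

\begin{theorem*}[Theorem \ref{thm:main}]
Let $K$ be a genus one knot that is two-bridge or is not algebraically slice. Then $\pi_1(\Sigma_n(K))$ is circularly orderable for all but finitely many $n$.
\end{theorem*}

\section{Representations of cyclic branched covers}

Let $K$ be a knot of genus one, with a genus one Seifert surface $F$. Cutting $S^3$ open along $F$ gives a compact manifold $N$ whose boundary consists of two copies $F_-$ and $F_+$ of $F$, meeting along $K$. Choose a base point on $K$, put $\Gamma=\pi_1(N)$, and let $\iota_\pm:\pi_1(F)\to\Gamma$ be the two induced maps. Let $a,b$ be free generators of $\pi_1(F)$ such that $[a,b]=aba^{-1}b^{-1}$ represents $K$. Then $\iota_-[a,b]=\iota_+[a,b]$.

Put $G=SL(2,\R)$, with Lie algebra $\g$. A homomorphism $\rho:\Gamma\to G$ determines two pairs
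\[
r_\pm(\rho)=\big(\rho(\iota_\pm a),\,\rho(\iota_\pm b)\big)\in G^2 .
\]
For $Z,Z'\in G^2$, write $Z\xrightarrow{m}Z'$ if there are homomorphisms $\rho_1,\dots,\rho_m:\Gamma\to G$ with
\[
r_-(\rho_1)=Z,\qquad r_+(\rho_k)=r_-(\rho_{k+1})\ \ (1\le k<m),\qquad r_+(\rho_m)=Z'.
\]
This relation is invariant under simultaneous conjugation by $GL(2,\R)$. It also preserves the commutator $c(X,Y)=[X,Y]$, in the sense that $Z\xrightarrow{m}Z'$ implies $c(Z)=c(Z')$.

\begin{lemma}\label{lem:close}
If $Z\xrightarrow{n}Z$, then there is a representation $\pi_1(\Sigma_n(K))\to G$ whose image contains both entries of $Z$.
\end{lemma}

\begin{proof}
The manifold $\Sigma_n(K)$ is obtained by gluing $n$ copies of $N$ cyclically, with $F_+$ in each copy identified with $F_-$ in the next. All the copies contain the base point. Hence $\pi_1(\Sigma_n(K))$ is the free product of $n$ copies of $\Gamma$ modulo these identifications; compare \cite[Section 2]{hu}. The homomorphisms $\rho_1,\dots,\rho_n$ respect the identifications.
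\end{proof}

In dual bases, the restriction maps $V_\pm:H^1(N;\R)\to H^1(F;\R)=\R^2$ are a Seifert matrix and its transpose. If $D=\det V_\pm$, the Alexander polynomial is
\[
\Delta_K(t)=Dt^2+(1-2D)t+D .
\]
It has two real roots exactly when $D<0$, and \emph{we assume that $D<0$ until Section 4}. The matrix $A=V_+V_-^{-1}$ then has eigenvalues $\lambda>1$ and $\lambda^{-1}$, with eigenvectors $e_+$ and $e_-$. We choose $a,b$ so that both coordinates of $e_-$ are nonzero.

Put
\[
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
H=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
T_t=\exp(tH/2),\qquad J_t=T_tJT_{-t}.
\]
Thus $T_t$ translates by $t$ along a geodesic of the hyperbolic plane, and the $J_t$ generate the rotations about the points of that geodesic. One checks that
\begin{equation}\label{eq:bracket}
[J,J_t]=2\sinh(t)\,H .
\end{equation}
For $y\in\R^2$ and $W\in\g$, let $y\otimes W=(y_1W,y_2W)\in\g^2$. We apply $\exp$ to pairs entrywise. For $x\in H^1(N;\R)$, the abelian representation $\rho_{x,W}(\gamma)=\exp(x(\gamma)W)$ satisfies
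\[
r_\pm(\rho_{x,W})=\exp(V_\pm x\otimes W).
\]

Since $\chi(N)=\chi(F)$, the manifold $N$ is built from $F_-\times[0,1]$ with equally many $1$- and $2$-handles. So there is a presentation
\[
\Gamma=\langle\, \iota_-a,\ \iota_-b,\ u_1,\dots,u_m \mid R_1,\dots,R_m\,\rangle .
\]
Fix one. Let $\sum_h n_h h\in\Z[H_1(N)]$ be the determinant of the abelianized Fox matrix $(\partial R_i/\partial u_j)$, and set
\[
P(x)=\sum_h n_h\,e^{i\,x(h)},\qquad x\in H^1(N;\R).
\]
Changing the free basis $a,b$ does not affect $P$. We have $|P(0)|=|H_1(N,F_-)|=|D|\neq0$.

\begin{lemma}\label{lem:local}
Suppose that $P(2x)\ne0$. Then there is an analytic map $\Phi_x$ from a neighbourhood of $\exp(V_-x\otimes J)$ in $G^2$ to $G^2$ such that $Z\xrightarrow{1}\Phi_x(Z)$ for all $Z$ in its domain, and
\[
\Phi_x\big(\exp(V_-x'\otimes J)\big)=\exp(V_+x'\otimes J)
\]
for $x'$ near $x$. Moreover, $\Phi=\Phi_0$ satisfies $\Phi(\exp(y\otimes W))=\exp(Ay\otimes W)$ whenever $y\otimes W$ is small.
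\end{lemma}

\begin{proof}
A homomorphism $\rho:\Gamma\to G$ consists of the pair $r_-(\rho)$ and the $m$ elements $\rho(u_j)$, subject to the $m$ equations $\rho(R_i)=I$. The derivative of these equations with respect to the $\rho(u_j)$ is the Fox matrix evaluated in the adjoint representation. At $\rho_{x,J}$, the complexified adjoint representation is the sum of the characters $1$ and $e^{\pm2ix}$. So the derivative has determinant $P(0)|P(2x)|^2\neq0$.

By the implicit function theorem, $r_-$ maps a neighbourhood of $\rho_{x,J}$ in $\mathrm{Hom}(\Gamma,G)$ bijectively onto an open subset of $G^2$, with analytic inverse. Let $\Phi_x$ be this inverse followed by $r_+$. The two formulas hold because the neighbourhood contains all nearby abelian representations $\rho_{x',W}$.
\end{proof}

In particular, the derivative of $\Phi$ at $(I,I)$ is $A\otimes\mathrm{id}$, so $\Phi$ is invertible near $(I,I)$. The next lemma describes the orbits that spend a long time near this fixed point. Fix a norm on $\g$.

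\begin{lemma}\label{lem:neck}
There is $r>0$ with the following property. For $|U|,|W|\le r$, put
\[
Z_\ell=\exp\big(\lambda^{-\ell}(e_+\otimes U+e_-\otimes W)\big).
\]
Then $\Phi^{\pm\ell}(Z_\ell)$ is defined, and as $\ell\to\infty$ we have, uniformly in $U$ and $W$,
\begin{gather*}
\Phi^{\ell}(Z_\ell)\to\exp(e_+\otimes U),\qquad
\Phi^{-\ell}(Z_\ell)\to\exp(e_-\otimes W),\\
\lambda^{2\ell}\log c(Z_\ell)\to\det(e_+,e_-)\,[U,W].
\end{gather*}
\end{lemma}

\begin{proof}
The last limit follows from $\log[e^X,e^Y]=[X,Y]+O((|X|+|Y|)^3)$. The second is the first applied to $\Phi^{-1}$, so it suffices to prove the first.

Identify $e_+\otimes U+e_-\otimes W$ with $(U,W)$, and use the maximum norm. Let $f=\log\circ\,\Phi\circ\exp$, and for $0\le k<\ell$ put $f_k(z)=\lambda^{\ell-k-1}f(\lambda^{k-\ell}z)$. Then
\[
f^\ell(\lambda^{-\ell}z)=f_{\ell-1}\circ\dots\circ f_0(z).
\]
On a small ball independent of $k$ and $\ell$, the map $f_k$ differs from $(U,W)\mapsto(U,\lambda^{-2}W)$ by at most $C\lambda^{k-\ell}|z|^2$, and has Lipschitz constant at most $1+C\lambda^{k-\ell}$. It fixes every point $(U,0)$ of the ball, by Lemma \ref{lem:local}.

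The sums $\sum_{k<\ell}\lambda^{k-\ell}$ are bounded. So for small $r$, an orbit starting in the ball of radius $r$ stays in the ball of radius $2r$. After $k=\lfloor\ell/2\rfloor$ steps, the orbit of $(U,W)$ is within $O(\lambda^{-2k}+\lambda^{k-\ell})$ of $(U,0)$. The remaining steps fix $(U,0)$ and multiply distances by a bounded factor.
\end{proof}

\section{The circular orderability of $\pi_1(\Sigma_n(K))$}

Given $v\in\Z^2$, write $2\pi v=w_++w_-$ with $w_\pm\in\R e_\pm$, and define
\begin{equation}\label{eq:hom}
y_k=\begin{cases}A^{k-1}w_+,&k\le0,\\ -A^{k-1}w_-,&k\ge1,\end{cases}
\qquad x_k=V_-^{-1}y_k .
\end{equation}
The sequence $y_k$ tends to $0$ in both directions. It satisfies $Ay_k=y_{k+1}$ for $k\ne0$, and $Ay_0=y_1+2\pi v$. Since $\exp(2\pi J)=I$, the representations $\rho_{x_k,J}$ fit together along the copies of $F$. We call $v$ \emph{regular} if $w_+\neq0$, $w_-\neq0$, and $P(2x_k)\ne0$ for all $k\in\Z$.

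\begin{theorem}\label{thm:cri}
Let $K$ be a genus one knot whose Alexander polynomial has two real roots. If $K$ has a regular vector, then for all sufficiently large $n$ the group $\pi_1(\Sigma_n(K))$ has an $SL(2,\R)$ representation with infinite image, and is circularly orderable.
\end{theorem}

The passage from representations to orderings rests on the following result.

\begin{theorem}[\cite{brw}]\label{thm:brw}
The fundamental group of a compact, orientable, irreducible $3$-manifold is left-orderable if it has a nontrivial homomorphism to a left-orderable group.
\end{theorem}

The next lemma is a special case of the results of \cite{bc}. We include the proof to show where the lifting takes place.

\begin{lemma}\label{lem:lift}
Let $Y$ be a closed, orientable, irreducible $3$-manifold, and suppose that $\rho:\pi_1(Y)\to SL(2,\R)$ has infinite image. Then a finite cyclic cover of $Y$ has a left-orderable group, and $\pi_1(Y)$ is circularly orderable.
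\end{lemma}

\begin{proof}
If $b_1(Y)>0$, apply Theorem \ref{thm:brw} to a surjection onto $\Z$. Otherwise, the Bockstein map identifies $H^2(Y;\Z)$ with $\mathrm{Hom}(\pi_1(Y),\Q/\Z)$. The obstruction to lifting $\rho$ to $\widetilde{SL(2,\R)}$ then corresponds to a homomorphism $\psi$ with finite cyclic image, and it vanishes on the cover with group $\ker\psi$. This cover is irreducible, the lift of $\rho|_{\ker\psi}$ is nontrivial, and $\widetilde{SL(2,\R)}$ is left-orderable. So $\ker\psi$ is left-orderable by Theorem \ref{thm:brw}. Finally, a group with a left-orderable normal subgroup and finite cyclic quotient has a lexicographic circular ordering.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cri}]
A genus one knot is prime, so $\Sigma_n(K)$ is irreducible \cite{plo}. By Lemmas \ref{lem:close} and \ref{lem:lift}, it is enough to find, for every large $n$, a pair $Z$ such that $Z\xrightarrow{n}Z$ and $c(Z)$ is hyperbolic.

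\medskip\noindent\emph{Step 1: constants.}
Choose $j_0$ with $\lambda^{j_0}>2$. For each $j\in\{j_0,\dots,j_0+5\}$, the function
\[
\delta_j(s)=2\arsinh(s)-\arsinh(\lambda^js)
\]
is negative for small $s>0$ and positive for large $s$. Fix $0<s_0<s_1$ such that $\delta_j(s_0)<0<\delta_j(s_1)$ for all six values of $j$.

Take the sequence \eqref{eq:hom} of a regular vector. For $M\ge1$, write $y_{-M}=p_0e_+$ and $y_M=q_0e_-$. The numbers $p_0$ and $q_0$ are nonzero, and tend to $0$ as $M\to\infty$. Fix $M$ so large that both coordinates of $q_0e_-$ have absolute value less than $\pi$, and
\[
2\lambda^{j_0+5}|p_0J|\le r,\qquad 2|q_0J_t|\le r\quad\text{for }|t|\le\arsinh(\lambda^{j_0+5}s_1)+1,
\]
where $r$ is as in Lemma \ref{lem:neck}. Every large $n$ has the form $n=6M+6\ell+j$ for one of the six values of $j$. From now on we fix $j$, and all limits are taken as $\ell\to\infty$.

By regularity and Lemma \ref{lem:local}, the composition $\Theta_{1}=\Phi_{x_{M-1}}\circ\dots\circ\Phi_{x_{-M}}$ is defined near $\exp(p_0e_+\otimes J)$. Let $\Theta_{-1}$ be obtained from $\Theta_1$ by conjugating by $H\in GL(2,\R)$, which sends $J$ to $-J$. For $\sigma=\pm1$ we have $Z\xrightarrow{2M}\Theta_\sigma(Z)$, and for $p$ near $p_0$,
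\begin{equation}\label{eq:theta}
\Theta_\sigma\big(\exp(\sigma p\,e_+\otimes J)\big)
=\exp\big(\sigma\,(q_0e_-+\lambda^{2M}(p-p_0)e_+)\otimes J\big).
\end{equation}

\medskip\noindent\emph{Step 2: three orbit segments.}
Read the index $i$ modulo $3$, and put
\[
(\sigma_1,\sigma_2,\sigma_3)=(1,-1,1),\qquad (j_1,j_2,j_3)=(j,0,0).
\]
For $s\in[s_0,s_1]$, let $\zeta(s)\in\R^9$ be the point with coordinates
\[
p_i=p_0,\qquad q_i=q_0\qquad(i=1,2,3),\qquad t_1=\arsinh(\lambda^js),\qquad t_2=t_3=-\arsinh(s).
\]
Let $\zeta=(p_i,q_i,t_i)_{i=1,2,3}$ range over a closed ball about $\zeta(s)$, of small radius independent of $s$ and $\ell$. Define
\begin{align*}
Z_i&=\exp\Big(\lambda^{-\ell}\big(\sigma_ip_i\,e_+\otimes J+\sigma_{i-1}\lambda^{-j_i}q_i\,e_-\otimes J_{t_i}\big)\Big),\\
S_i&=T_{-t_i}\,\Phi^{-\ell-j_i}(Z_i)\,T_{t_i},\\
E_i&=\Theta_{\sigma_i}\big(\Phi^\ell(Z_i)\big).
\end{align*}
For large $\ell$ these are defined and continuous in $\zeta$, and
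\begin{equation}\label{eq:seg}
S_i\xrightarrow{\,2\ell+j_i+2M\,}T_{-t_i}E_iT_{t_i}.
\end{equation}
Apply Lemma \ref{lem:neck}, with $\ell+j_i$ in place of $\ell$ in the case of $S_i$. Together with \eqref{eq:theta}, it gives the uniform limits
\begin{equation}\label{eq:lim}
\begin{split}
E_i&\to\exp\big(\sigma_i\,(q_0e_-+\lambda^{2M}(p_i-p_0)e_+)\otimes J\big),\\
S_{i+1}&\to\exp\big(\sigma_i\,q_{i+1}e_-\otimes J\big).
\end{split}
\end{equation}
We have $c(E_i)=c(Z_i)$ and $c(S_i)=T_{-t_i}c(Z_i)T_{t_i}$. Put $\beta=2\det(e_+,e_-)$. By Lemma \ref{lem:neck} and \eqref{eq:bracket}, both $\lambda^{2\ell}\log c(E_i)$ and $\lambda^{2\ell}\log c(S_i)$ converge uniformly to
\begin{equation}\label{eq:com}
\beta\,\sigma_{i-1}\sigma_i\,\lambda^{-j_i}p_iq_i\sinh(t_i)\,H .
\end{equation}
At $\zeta=\zeta(s)$, this equals $\beta p_0q_0s\,H$ for each of $i=1,2,3$.

\medskip\noindent\emph{Step 3: matching the traces.}
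Consider the following nine equations in $\zeta$, three for each $i$.
\begin{itemize}
\item The first entries of $E_i$ and $S_{i+1}$ have the same trace.
\item The second entries of $E_i$ and $S_{i+1}$ have the same trace.
\item $\lambda^{4\ell}\big(\tr c(E_i)-2\big)=(\beta p_0q_0s)^2$.
\end{itemize}
By \eqref{eq:lim} and \eqref{eq:com}, this system converges uniformly to a limiting system. The first six limiting equations say that corresponding coordinates of
\[
q_0e_-+\lambda^{2M}(p_i-p_0)e_+\qquad\text{and}\qquad q_{i+1}e_-
\]
have equal cosines. The last three say that $(\lambda^{-j_i}p_iq_i\sinh t_i)^2=(p_0q_0s)^2$.

The coordinates of $q_0e_-$ have nonzero sines, the vectors $e_\pm$ are independent, and $t_i\neq0$ at $\zeta(s)$. Hence $\zeta(s)$ is a nondegenerate solution of the limiting system. Shrinking the radius, we may assume that it is the only solution in the ball about $\zeta(s)$, for every $s\in[s_0,s_1]$.

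For large $\ell$, the actual system therefore has no solutions on the boundaries of these balls, and has degree $\pm1$. By the Leray--Schauder continuation principle \cite{lsch}, there is a connected set $\mathcal C_\ell$ of solutions $(\zeta,s)$ that meets both $s=s_0$ and $s=s_1$. Uniform convergence also shows that $|\zeta-\zeta(s)|\to0$ uniformly on $\mathcal C_\ell$. All limits below are uniform on $\mathcal C_\ell$.

\medskip\noindent\emph{Step 4: matching the pairs.}
We claim that on $\mathcal C_\ell$,
\begin{equation}\label{eq:conj}
E_i=g_iS_{i+1}g_i^{-1},
\end{equation}
where $g_i\in G$ depends continuously on $(\zeta,s)$ and $g_i\to I$.

For a pair $(X,Y)$, put $(\xi_1,\xi_2,\xi_3)=(\tr X,\tr Y,\tr XY)$, so that
\[
\tr[X,Y]=\xi_1^2+\xi_2^2+\xi_3^2-\xi_1\xi_2\xi_3-2 .
\]
The pairs $E_i$ and $S_{i+1}$ have the same values of $\xi_1$, $\xi_2$ and $\tr[X,Y]$. Both tend to $(e^{\alpha_1J},e^{\alpha_2J})$, where $(\alpha_1,\alpha_2)=\sigma_iq_0e_-$. At this pair,
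\[
\frac{\partial \tr[X,Y]}{\partial\xi_3}=2\xi_3-\xi_1\xi_2=-4\sin\alpha_1\sin\alpha_2\ne0 .
\]
So for large $\ell$ they also have the same value of $\xi_3$. They are irreducible, because $\tr[X,Y]>2$. Hence they are conjugate by an element $g_i\in GL(2,\R)$, which is unique up to scalars and varies continuously.

The first entries of $E_i$ and $S_{i+1}$ have equal traces and tend to the same noncentral rotation. They are therefore conjugate to one common noncentral rotation by elements of $G$ tending to $I$. The centralizer of that rotation in $GL(2,\R)$ is $\R_{>0}\cdot SO(2)$. So we may take $g_i\in G$, and its distance from $SO(2)$ tends to $0$.

Finally, $g_i$ conjugates $\lambda^{2\ell}\log c(S_{i+1})$ to $\lambda^{2\ell}\log c(E_i)$. By \eqref{eq:com}, both are asymptotic to the same nonzero matrix $\beta p_0q_0s\,H$. The only rotations that commute with $H$ are $\pm I$. Choosing the sign of $g_i$ proves the claim.

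\medskip\noindent\emph{Step 5: closing up.}
Put $h_i=T_{-t_i}g_i$ and $h=h_1h_2h_3$. The three lengths in \eqref{eq:seg} add up to $n$, so \eqref{eq:seg} and \eqref{eq:conj} give
\[
S_1\xrightarrow{\,n\,}hS_1h^{-1}.
\]
It follows that $h$ commutes with the hyperbolic element $c(S_1)$. Let $H'$ be the multiple of $\log c(S_1)$ that has eigenvalues $\pm1$ and tends to $H$.

Since $g_i\to I$, and $-(t_1+t_2+t_3)=\delta_j(s)$ at $\zeta(s)$, we have $h-T_{\delta_j(s)}\to0$. In particular, $h$ has positive trace for large $\ell$. Therefore
\[
h=\exp(\delta H'/2)
\]
for a continuous function $\delta:\mathcal C_\ell\to\R$, and $\delta-\delta_j(s)\to0$.

For large $\ell$, the function $\delta$ is negative where $s=s_0$ and positive where $s=s_1$. As $\mathcal C_\ell$ is connected, $\delta$ vanishes at some point. There $h=I$, so $S_1\xrightarrow{n}S_1$, and $c(S_1)$ is hyperbolic.
\end{proof}

The genus hypothesis is used in Step 4, where three traces determine an irreducible pair. In higher genus there are further matching equations, and we do not know that they are nondegenerate.

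\section{An application to genus one knots}

Put $d=1-4D=-\det(V_++V_-)$. A genus one knot is algebraically slice exactly when its Seifert form has a nonzero rational isotropic vector, that is, when $d$ is a perfect square.

\begin{lemma}\label{lem:reg}
Suppose that $D<0$. If $d$ is not a perfect square, or if $K$ is two-bridge, then $K$ has a regular vector.
\end{lemma}

\begin{proof}
We have $\tr A=2-1/D$ and $\lambda-\lambda^{-1}=\sqrt d/|D|$. So the rational matrix $B=|D|\,(2A-(\tr A)I)$ acts on $e_\pm$ as multiplication by $\pm\sqrt d$. Hence $w_\pm=\pi(v\pm Bv/\sqrt d)$, and
\begin{equation}\label{eq:xk}
x_k=\pi\,V_-^{-1}A^{k-1}\big(\pm v+Bv/\sqrt d\,\big),
\end{equation}
with the plus sign for $k\le0$ and the minus sign for $k\geq1$.

\medskip\noindent\emph{Case 1: $d$ is not a perfect square.}
The lines $\R e_\pm$ contain no nonzero rational vectors, so $w_\pm\ne0$ for every $v\ne0$. Put $z_k=V_-^{-1}BA^{k-1}v\in H^1(N;\Q)$.

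The classes in $H^1(N;\R)$ that fail to be injective on the finite set $\{h:n_h\ne0\}$ form finitely many lines. The preimages of these lines under the maps $V_-^{-1}BA^{k-1}$, $k\in\Z$, form a subset of $\R P^1$ that can accumulate only at $\R e_\pm$. So we can choose $v\in\Z^2\setminus\{0\}$ on none of these preimages. Then every $z_k$ is injective on $\{h:n_h\neq0\}$.

Fix $k$, and let $N_k$ be a common denominator of the coordinates of $z_k$. By \eqref{eq:xk},
\[
P(2x_k)=\sum_h n_h\,\omega_h\,\vartheta^{\,N_kz_k(h)},\qquad \vartheta=e^{2\pi i/(N_k\sqrt d)},
\]
where the $\omega_h$ are roots of unity. The exponents of $\vartheta$ in the nonzero terms are distinct integers, and there is at least one such term since $P(0)\ne0$. The number $\vartheta$ is a value of $(-1)^{2/(N_k\sqrt d)}$, so it is transcendental by the Gelfond--Schneider theorem. Hence $P(2x_k)\ne0$.

\medskip\noindent\emph{Case 2: $K$ is two-bridge and $d$ is a perfect square.}
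We may take $F$ to be a plumbing of two unknotted annuli, with $m_1$ and $m_2$ full twists. Then $\Gamma$ is free on two generators $u_1,u_2$, and for suitable $a,b$ we have the standard formulas
\[
\iota_-a=u_1^{m_1},\qquad \iota_-b=u_2^{m_2}u_1,\qquad
\iota_+a=u_1^{m_1}u_2,\qquad \iota_+b=u_2^{m_2}.
\]
Thus
\[
V_-=\begin{pmatrix}m_1&0\\1&m_2\end{pmatrix},\qquad
V_+=\begin{pmatrix}m_1&1\\0&m_2\end{pmatrix},\qquad D=m_1m_2 .
\]
The Fox matrix is triangular, with determinant
\[
\frac{u_1^{m_1}-1}{u_1-1}\cdot\frac{u_2^{m_2}-1}{u_2-1}
\]
up to a unit. So $P(2x)\ne0$ whenever neither $m_1x(u_1)/\pi$ nor $m_2x(u_2)/\pi$ is an integer.

Let $\wp$ be a prime dividing $d$. It is odd and does not divide $D$, so $A$ and $V_\pm$ reduce to invertible matrices modulo $\wp$. From $4D\equiv1$ we get $\tr A\equiv-2$, and therefore
\[
B\equiv 2|D|\,(A+I)=2|D|\,(V_++V_-)V_-^{-1}\pmod\wp .
\]
This matrix is nonzero modulo $\wp$, and its square is $B^2=dI\equiv0$. Choose $v$ with $Bv\not\equiv0$. Then $ABv\equiv-Bv$, and $z=V_-^{-1}Bv$ is a nonzero vector in the kernel of
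\[
V_++V_-=\begin{pmatrix}2m_1&1\\1&2m_2\end{pmatrix}
\]
modulo $\wp$. Both coordinates of such a vector are nonzero.

By \eqref{eq:xk}, we have $\sqrt d\,x_k/\pi\equiv\pm z\pmod\wp$ for every $k$. So both coordinates of the rational vector $x_k/\pi$ have denominators divisible by $\wp$. Since $\wp\nmid m_1m_2$, this gives $P(2x_k)\ne0$. It also gives $x_k\neq0$ for all $k$, so $w_\pm\ne0$.
\end{proof}

When $D>0$, the roots of $\Delta_K$ lie on the unit circle and Hu's criterion applies directly. For small knots the following lemma is contained in \cite{dr}.

\begin{lemma}\label{lem:def}
If $D>0$, then $\pi_1(\Sigma_n(K))$ is left-orderable for all sufficiently large $n$.
\end{lemma}

\begin{proof}
The polynomial $\Delta_K$ has a simple root $e^{2i\theta}$ on the unit circle. Let $\mu$ be a meridian, and let $\chi_0$ be the reducible character of the knot group with $\chi_0(\mu)=2\cos\theta$. We use the following result of Heusener, Porti and Su\'arez Peir\'o \cite{hps}. The character $\chi_0$ lies on exactly one component $C$ of the $SL(2,\mathbb C)$ character variety that contains irreducible characters. This component is a curve, smooth at $\chi_0$. Its real points near $\chi_0$ form an arc, whose two halves consist of characters of irreducible $SU(2)$ and $SL(2,\R)$ representations respectively.

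Suppose that the trace of $\mu$ is constant on $C$. Then $\chi_0$ is the only reducible character on $C$. By uniqueness, $C$ is defined over $\R$. Let $S$ be the circle of real points through $\chi_0$ on its smooth projective model. The $SU(2)$ characters form a compact subset of $S$. This subset is also open away from $\chi_0$, because being an $SU(2)$ character is an open condition on real irreducible characters. Since $S\setminus\{\chi_0\}$ is connected, it consists entirely of $SU(2)$ characters. This contradicts the existence of the $SL(2,\R)$ half-arc.

So the trace of $\mu$ is nonconstant on that half-arc, and its values there contain an interval in $(-2,2)$. For all large $n$, this interval contains a number of the form $2\cos(k\pi/n)$. The corresponding representation is non-abelian and sends $\mu^n$ to $\pm I$. By \cite[Theorem 3.1]{hu}, the existence of such an $SL(2,\R)$ representation for a prime knot implies that $\pi_1(\Sigma_n(K))$ is left-orderable.
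\end{proof}

\begin{theorem}\label{thm:main}
Let $K$ be a genus one knot that is two-bridge or is not algebraically slice. Then $\pi_1(\Sigma_n(K))$ is circularly orderable for all but finitely many $n$.
\end{theorem}

\begin{proof}
Either hypothesis implies that $D\ne0$. If $D>0$, apply Lemma \ref{lem:def}. If $D<0$, then $K$ has a regular vector by Lemma \ref{lem:reg}, and Theorem \ref{thm:cri} applies.
\end{proof}

We close by following the construction for one knot.

\begin{example}
The stevedore knot $6_1$ has $(m_1,m_2)=(1,-2)$, so $D=-2$ and $d=9$. Here
\[
A=\begin{pmatrix}3/2&-1/2\\-1&1\end{pmatrix},\qquad \lambda=2,\qquad e_+=(1,-1),\qquad e_-=(1,2).
\]
For $v=(1,0)$ we have $Bv=(1,-4)\not\equiv0 \pmod 3$, so $v$ is regular. The sequence \eqref{eq:hom} is
\[
y_k=\frac{2\pi}{3}\,2^{k}\,(1,-1)\quad(k\le0),\qquad
y_k=-\frac{2\pi}{3}\,2^{1-k}\,(1,2)\quad(k\ge1).
\]
We may take $j_0=2$. For $n\equiv2\bmod6$ we then have $j=2$, and the limiting equation $2\arsinh(s)=\arsinh(4s)$ has the single positive root $s=\sqrt3$. So in the limit the three centres of rotation are equally spaced along a geodesic, with consecutive distances $\log(2+\sqrt3)$.

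By \cite{dpt}, none of the groups $\pi_1(\Sigma_n(6_1))$ is left-orderable, so our representations do not lift to $\widetilde{SL(2,\R)}$. Nevertheless, for all large $n$ these groups act faithfully on the circle, and each has a left-orderable normal subgroup with finite cyclic quotient.
\end{example}

\end{document}
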